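\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\caZ}{\mathcal{Z}}

\title{Subset Sums of Vectors in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the least number of subset sums of $n$ distinct vectors in $\R^d$ with at most $m$ of them on any hyperplane through the origin, for every $d$ and every $m\ge m_0(d)$. For bounded $m\ge m_0(d)$ the exponent of $n$ is $d+\min_{j\ge1}\bigl(j+\frac{d-2}{j}\bigr)=d+2\sqrt d+O(1)$. This improves the exponent $d+1$ of Carpenter, Defant, and Kravitz (2026). We also find the optimal form of Hal\'asz's concentration inequality for such sets, and the leading constant for pairwise non-parallel vectors in the plane.

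The extremal sets are projections of lattice sets from a space of higher dimension. The lower bounds recover this space by a greedy argument of Conlon, Fox, and Pham.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

For a finite set $A$ of vectors, let $\Sigma(A)=\{\sum_{b\in B}b: B\subseteq A\}$ be its set of subset sums. Let $\rho(A)$ be the largest probability with which the sum of a uniformly random subset of $A$ takes any one value. In dimension one, both quantities are well understood. Any $n$ distinct positive numbers have at least $\binom{n+1}{2}+1$ subset sums (see \cite{Nat95}), and S\'ark\"ozy and Szemer\'edi \cite{SS65} proved that $\rho(A)=O(n^{-3/2})$. The set $\{1,\dots,n\}$ attains both bounds.

In higher dimensions one has to keep $A$ away from proper subspaces. Call $A\subseteq\R^d$ \emph{$m$-general} if every hyperplane through the origin contains at most $m$ elements of $A$. The smallest possible value is $m=d-1$, which says that any $d$ of the vectors are linearly independent.

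\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Problem 1.} Fix $d\ge2$, and let $d-1\le m<n$. Determine
\[
\sigma_d(n,m)=\min_A|\Sigma(A)|\qquad\text{and}\qquad\rho_d(n,m)=\max_A\rho(A),
\]
where $A$ ranges over the $m$-general sets of $n$ vectors in $\R^d$.
\end{minipage}}
\medskip

The known results concern the weakest form of the hypothesis, in which a constant fraction of $A$ may lie on a hyperplane. Under it, Hal\'asz \cite{Hal77} proved $\rho(A)=O(n^{-d/2-1})$. Carpenter, Defant, and Kravitz \cite{CDK26} recently showed that sets with $o(n^{d+1})$ subset sums are degenerate, and used this to describe the sets of reals with $O(n^2)$ subset sums. The lattice points of a cube show that both exponents are sharp when $m=\Theta(n)$.

These bounds do not improve as $m$ decreases, while the examples get much worse. By a result of B\'ar\'any, Harcos, Pach, and Tardos \cite{BHPT01}, the smallest cube that holds $n$ lattice vectors in general position has volume $\Theta(n^{d-1})$. The resulting sets have $O(n^{2d-1})$ subset sums. This leaves a gap of almost a factor two in the exponent; see Table~\ref{tab:history}.

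\begin{quote}\centering\itshape
How many subset sums must $n$ vectors have if no hyperplane contains many of them?
\end{quote}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Reference} & \textbf{Exponent of $\sigma_d$} & \textbf{Exponent of $1/\rho_d$}\\
\hline
Hal\'asz \cite{Hal77} & $\ge d/2+1$ & $\ge d/2+1$\\
\hline
Carpenter, Defant, and Kravitz \cite{CDK26} & $\ge d+1$ & --\\
\hline
Lattice sets from \cite{BHPT01} & $\le 2d-1$ & $\le 3d/2-1$\\
\hline
\textbf{This work} & $d+\min_j\bigl(j+\frac{d-2}j\bigr)$ & $\frac{d+1}2+\min_j\bigl(\frac j2+\frac{d-2}j\bigr)$\\
\hline
\end{tabular}
\caption{Exponents of $n$ when $m$ is a sufficiently large constant. Minima are over integers $j\ge1$.}
\label{tab:history}
\end{table}

\subsection{Our results}

We solve Problem~1 up to constant factors once $m$ exceeds a constant. For large $d$, neither of the earlier exponents is the right one. For an integer $j\ge1$, define
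\[
V_j(n,m)=\max\Bigl\{n,\ (n/m)^{1+(d-2)/j}\Bigr\},\qquad\text{and let}\qquad m_0(d)=(3d)^{d-2}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $m_0(d)\le m<n$. Then
\[
\sigma_d(n,m)=\Theta_d\Bigl(\bigl(1-\tfrac mn\bigr)^{d-1}\,\min_{j\ge1}\ n^{d-1+j}\,V_j(n,m)\Bigr).
\]
The lower bound holds for every $m\ge d-1$. If $d\le4$, then so does the upper bound.
\end{theorem}

For $m\le n/2$, this says that $n^{d+1}$ is the right order exactly when $m=\Omega(n^{(d-2)/(d-1)})$. At the other end of the range, it gives the following.

\begin{corollary}
For fixed $m\ge m_0(d)$, we have $\sigma_d(n,m)=\Theta(n^{e_d})$, where $e_d=d+\min_{j\ge1}\bigl(j+\frac{d-2}{j}\bigr)$. For $d=2,\dots,8$, the exponent $e_d$ is $3,\ 5,\ 7,\ 17/2,\ 10,\ 23/2,\ 13$.
\end{corollary}

The exponent $2d-1$ is therefore correct up to dimension four and wrong from dimension five on. The concentration probability behaves similarly.

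\begin{theorem}\label{thm:lo}
Let $d\ge2$ and $m_0(d)\le m\le n/2$. Then
\[
1/\rho_d(n,m)=\Theta_d\Bigl(\min_{j\ge1}\ n^{(d-1+j)/2}\,V_j(n,m)\Bigr).
\]
The upper bound on $\rho_d(n,m)$ holds for every $m\ge d-1$. If $d\le3$, then so does the lower bound.
\end{theorem}

In the plane we obtain an asymptotic formula. Let $a(k)$ be the least area of a convex lattice polygon with $k$ vertices. B\'ar\'any and Tokushige \cite{BT04} proved that $\kappa=\lim a(k)/k^3$ exists. Their computations indicate that $\kappa\approx0.0185067$.

\begin{theorem}\label{thm:plane}
The least number of subset sums of $n$ pairwise linearly independent vectors in $\R^2$ is $(8\kappa+o(1))\,n^3$.
\end{theorem}

Numerically, $8\kappa\approx 0.14805$. For comparison, the vectors $(1,1),\dots,(1,n)$ have $(1/6+o(1))n^3$ subset sums.

\subsection{Related work and open questions}

Nathanson \cite{Nat95} began the inverse theory of subset sums near the minimum size, and \cite{CDK26,Che26} give the current stability results in dimension one. Szemer\'edi and Vu \cite{SV06} found large progressions inside subset sums. Conlon, Fox, and Pham \cite{CFP23} showed that almost all elements of a polynomially dense set of integers lie in one progression that controls its subset sums. This theorem has been applied to non-averaging sets \cite{PZ25} and to the \textsc{Subset Sum} problem \cite{JM26}. For concentration probabilities, the corresponding tool is the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV11}. Ferber, Jain, and Zhao \cite{FJZ22} proved versions of Hal\'asz's inequality with good dependence on $d$.

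Covering a lattice box by subspaces was studied in \cite{BHPT01,BCV19}. Sudakov and Tomon \cite{ST24} showed that the covering bound for a cube is matched by sets with boundedly many points on each subspace. We use these results and their methods, together with the varieties of Dvir and Lovett \cite{DL12}.

We do not settle the range $d-1\le m<m_0(d)$ when $d\ge5$. Some restriction on $m$ is needed in Theorem~\ref{thm:main}, as the next bound shows.

\begin{proposition}\label{prop:strict}
For $d\ge4$, we have $n^{3d/2+1}\ll_d\sigma_d(n,d-1)\ll_d n^{2d-1}$.
\end{proposition}

For $d\ge9$, the exponent $3d/2+1$ exceeds $e_d$. It would be interesting to close this gap, and to find the least valid $m_0(d)$. To lower the upper bound by our method, one would need long linear codes of minimum distance $d+1$ over large prime fields, with redundancy only slightly above $d$.

\section{Overview}
\subsection{Trading volume for dimension}

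Suppose that $A$ lies in a lattice box of dimension $d$ and volume $V$. Its subset sums lie in the $n$-fold dilate of the box, so there are $O(n^dV)$ of them. The box can be covered by $O(V^{1/(d-1)})$ hyperplanes, so a set with bounded $m$ needs $V\gg n^{d-1}$. This gives the exponent $2d-1$.

Now choose the vectors in a box of dimension $r=d-1+j$, and map them to $\R^d$ by a generic linear map. Such a map creates no new dependencies among $d$ vectors. So it suffices that every $(d-1)$-dimensional subspace of $\R^r$ contains few of the chosen points. These subspaces have codimension $j$, which makes them much easier to avoid: a box of volume $n^{1+(d-2)/j}$ has enough room. On the other hand, each additional dimension multiplies the number of sums by $n$. The two effects balance at $j\approx\sqrt d$.

\subsection{Recovering the extra dimensions}

The lower bound says that every set with few subset sums essentially has this form. We pick elements of $A$ one by one, each time enlarging the set of sums as much as possible. Let $X$ be the set of elements left after $\Theta(n)$ steps. As long as the current set of sums is much smaller than the $k$-fold sumset of $X\cup\{0\}$, some element of $X$ enlarges it by a factor $1+\Omega(1/k)$. From this we deduce that $|\Sigma(A)|$ is at least a constant times the size of that sumset for some $k\gg n$.

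An inverse theorem for iterated sumsets then puts $X$ in a linear image of an $r$-dimensional box of volume $O(|\Sigma(A)|/n^r)$. We have no control over $r$, but covering the box by subspaces bounds its volume from below for each $r$. This produces the minimum over $j$.

\subsection{Filling the zonotope}

To get a leading constant, we compare $\Sigma(A)$ with the lattice points of the zonotope spanned by most of $A$. Each such point differs from a subset sum by a short lattice vector. The greedy process supplies a set of sums that is almost invariant under all short lattice vectors, and a random element of that set absorbs most of the errors at once. In the plane the zonotope is a convex lattice polygon, which explains the constant $\kappa$.

\section*{Roadmap}
Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:main} states three building blocks and derives all our results from them. They are proved in the remaining sections:
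\begin{itemize}
\item Section~\ref{sec:structure} embeds a set with few subset sums in a small progression.
\item Section~\ref{sec:construction} constructs the extremal sets.
\item Section~\ref{sec:filling} counts subset sums by lattice points of a zonotope.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notation}

Subspaces and hyperplanes of $\R^d$ pass through the origin, and a \emph{flat} is an affine subspace. Logarithms are to base $2$. We write $f\ll g$ for $f=O(g)$, with subscripts listing the parameters on which the constant depends. For a finite set $X$, the $k$-fold sumset is $kX$. For a box $B$, the dilate is $kB$. The \emph{zonotope} of a finite set $Y$ is $\caZ(Y)=\{\sum_{y\in Y}\lambda_yy:0\le\lambda_y\le1\}$.

\subsection{Progressions}

A \emph{progression of rank $r$} in $\R^d$ is a set $Q=\phi(B\cap\Z^r)$, where $B=\prod_{i=1}^r[-N_i,N_i]$ has positive integers $N_i$, and $\phi\colon\R^r\to\R^d$ is linear and injective on $B\cap\Z^r$. Thus all our progressions are symmetric and proper. They satisfy
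\begin{equation}\label{eq:dilate}
|kQ|\le|kB\cap\Z^r|\le k^r|Q|\qquad\text{for all integers }k\ge1.
\end{equation}
The next two theorems hold in every torsion-free abelian group. We state them for $\R^d$, and their constants do not depend on $d$.

\begin{theorem}[Long range inverse theorem \cite{NV11}]\label{thm:longrange}
Let $\gamma>0$. Suppose that a finite set $X\ni0$ satisfies $|kX|\le k^\gamma|X|$ for some integer $k\ge2$. Then $X$ lies in a progression $Q$ of rank $r=O_\gamma(1)$ with $|Q|\ll_\gamma k^{-r}|kX|$.
\end{theorem}

\begin{theorem}[Inverse Littlewood--Offord theorem \cite{NV11}]\label{thm:ilo}
Let $K>0$ and $0<\varepsilon<1$. If $|A|=n$ and $\rho(A)\ge n^{-K}$, then all but at most $\varepsilon n$ elements of $A$ lie in a progression $Q$ of rank $r=O_{K,\varepsilon}(1)$ with $|Q|\ll_{K,\varepsilon}\rho(A)^{-1}n^{-r/2}$.
\end{theorem}

\subsection{Covering by subspaces}

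\begin{theorem}[Balko, Cibulka, and Valtr \cite{BCV19}]\label{thm:cover}
Let $1\le k<r$. Let $B\subseteq\R^r$ be an origin-symmetric convex body whose successive minima with respect to $\Z^r$ are $\lambda_1\le\dots\le\lambda_r\le1$. Then $B\cap\Z^r$ can be covered by $O_r(\alpha^{r-k})$ subspaces of dimension $k$, where $\alpha=\min_{1\le i\le k}(\lambda_i\cdots\lambda_r)^{-1/(r-i)}$.
\end{theorem}

\begin{corollary}\label{cor:volume}
Let $d\ge2$, and let $X\subseteq\R^d$ be $m$-general with $|X|>m$. If $X$ lies in a progression $Q$ of rank $r$, then $j=r-d+1$ is positive and $|Q|\gg_rV_j(|X|,m)$.
\end{corollary}

\begin{proof}
Write $Q=\phi(B\cap\Z^r)$. Since $X$ lies in no hyperplane, $r\ge d$. The successive minima of $B$ are the numbers $1/N_i$, so taking $i=1$ in Theorem~\ref{thm:cover} gives $\alpha\le|Q|^{1/(r-1)}$. Hence $O_r(|Q|^{j/(r-1)})$ subspaces of dimension $d-1$ cover $B\cap\Z^r$. The image of each under $\phi$ lies in a hyperplane, so $|X|\ll_rm|Q|^{j/(r-1)}$. Finally, $(r-1)/j=1+(d-2)/j$ and $|Q|\ge|X|$.
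\end{proof}

\subsection{The greedy process}\label{sec:greedy}

For a finite set $S$ and a vector $y$, let $\partial_S(y)=|(S+y)\setminus S|$. This function satisfies
\begin{equation}\label{eq:subadd}
\partial_S(-y)=\partial_S(y)\qquad\text{and}\qquad\partial_S(y+y')\le\partial_S(y)+\partial_S(y').
\end{equation}
The \emph{greedy process} on a set $A$ starts with $S_0=\{0\}$. In step $i$ it picks $g_i\in A\setminus\{g_1,\dots,g_{i-1}\}$ that maximizes $\partial_{S_{i-1}}(g_i)$, and sets $S_i=\Sigma(\{g_1,\dots,g_i\})$. Thus $|S_i|=|S_{i-1}|+\partial_{S_{i-1}}(g_i)$.

\section{Proofs of the Main Results}\label{sec:main}
\subsection{Building blocks}

The first block is an inverse theorem that loses only a constant factor.

\begin{lemma}\label{lem:structure}
Let $K\ge1$ and $0<\varepsilon\le1/2$, and let $n$ be sufficiently large in terms of them. If $|A|=n$ and $|\Sigma(A)|\le n^K$, then at least $(1-\varepsilon)n$ elements of $A$ lie in a progression $Q$ of rank $r=O_K(1)$ with
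\[
n^r|Q|\ll_{K,\varepsilon}|\Sigma(A)|.
\]
\end{lemma}

The second shows that Corollary~\ref{cor:volume} is tight for every rank.

\begin{lemma}\label{lem:construction}
Let $d\ge2$, $j\ge1$, and $r=d-1+j$. Put $c=d-1$ if $j=1$, and $c=(r-1)^{d-2}$ otherwise. For $c\le m\le n$, there is an $m$-general set $A\subseteq\R^d$ of size $n$ with
\[
|\Sigma(A)|\ll_rn^rV_j(n,m)\qquad\text{and}\qquad1/\rho(A)\ll_rn^{r/2}V_j(n,m).
\]
\end{lemma}

The third applies to sets with the fewest possible subset sums.

\begin{lemma}\label{lem:filling}
Let $d\ge2$, $C\ge1$, and $0<\varepsilon\le1/4$, and let $n$ be sufficiently large in terms of them. Suppose that $A\subseteq\R^d$ is $(n/2)$-general, $|A|=n$, and $|\Sigma(A)|\le Cn^{d+1}$. Then some $Y\subseteq A$ with $|Y|\ge(1-\varepsilon)n$ generates a full-rank lattice $\Gamma$ in $\R^d$, and
\[
|\Sigma(A)|\ge\Bigl(1-O_{d,C,\varepsilon}\bigl(\tfrac{\log n}n\bigr)\Bigr)\,|\caZ(Y)\cap\Gamma|.
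\]
\end{lemma}

To handle $m$ close to $n$, we also use a standard deletion--contraction bound.

\begin{lemma}\label{lem:pascal}
Let $e,t\ge0$, and let $M$ be a finite multiset in $\R^e$ with at least $t$ elements outside every hyperplane. Then $|\Sigma(M)|\ge\binom{t+e}e$.
\end{lemma}

\begin{proof}
We use induction on $t+e$. The cases $t=0$ and $e=0$ are trivial. Otherwise, remove one nonzero element $x$ from $M$ to obtain $M'$, and let $\pi$ be the quotient map by $\R x$. Every line parallel to $x$ that meets $\Sigma(M')$ contains a point of $\Sigma(M)\setminus\Sigma(M')$: add $x$ to its last point of $\Sigma(M')$. Hence $|\Sigma(M)|\ge|\Sigma(M')|+|\Sigma(\pi M')|$. The multisets $M'$ and $\pi M'$ satisfy the hypothesis for $(e,t-1)$ and $(e-1,t)$, respectively. Pascal's rule finishes the proof.
\end{proof}

\subsection{Orders of magnitude}

In this subsection, constants depend only on $d$, and we may assume that $n$ is large. Since $n\le V_j(n,m)\le n^{d-1}$, the terms with $j=1$ in Theorems~\ref{thm:main} and~\ref{thm:lo} are at most $n^{2d-1}$ and $n^{3d/2-1}$, respectively. So both minima are attained at some $j\le2d$. For such $j$, the number $c$ in Lemma~\ref{lem:construction} is at most $m_0(d)$.

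\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\min_jn^{d-1+j}V_j(n,m)$ and $t=n-m$. Note that $F\ge n^{d+1}$, and that $F\ll n^{d+1}$ if $m\ge n/2$.

\medskip\noindent\textbf{Lower bound for $m\le n/2$.}
Let $A$ be $m$-general of size $n$. We may assume that $|\Sigma(A)|\le n^{2d-1}$. Lemma~\ref{lem:structure} with $\varepsilon=1/4$ gives a progression $Q$ of rank $r=O(1)$ that contains at least $3n/4>m$ elements of $A$. By Corollary~\ref{cor:volume}, with $j=r-d+1\ge1$,
\begin{equation}\label{eq:lower}
|\Sigma(A)|\gg n^r|Q|\gg n^{d-1+j}V_j(n,m)\ge F.
\end{equation}

\noindent\textbf{Lower bound for $m>n/2$.}
We must show that $|\Sigma(A)|\gg n^2t^{d-1}$. Let $w$ be the least integer such that some $w$-dimensional subspace $W$ contains at least $2^{w-d}n$ elements of $A$. Then $1\le w\le d$. By minimality, every proper subspace of $W$ contains less than half of $A_W=A\cap W$.

We claim that $|\Sigma(A_W)|\gg n^{w+1}$. This is clear if $|\Sigma(A_W)|>|A_W|^{w+1}$. Otherwise, apply Lemma~\ref{lem:structure} to $A_W$ with $\varepsilon=1/4$. The resulting progression contains three quarters of $A_W$, so it has rank at least $w$ and size $\Omega(n)$. This proves the claim.

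Next, project $A\setminus W$ to $\R^d/W$. Every hyperplane of the quotient misses at least $t$ of the projected elements. By Lemma~\ref{lem:pascal}, the subset sums of $A\setminus W$ meet $\Omega(t^{d-w})$ cosets of $W$. In each of these cosets, $\Sigma(A)$ contains a translate of $\Sigma(A_W)$. Therefore $|\Sigma(A)|\gg n^{w+1}t^{d-w}\ge n^2t^{d-1}$.

\medskip\noindent\textbf{Upper bound.}
If $t>n/d$, then $(1-m/n)^{d-1}\gg1$, and we apply Lemma~\ref{lem:construction} with the minimizing $j$. If $t\le n/d$, let $u_1,\dots,u_d$ be a basis and take
\[
A=\{xu_1:1\le x\le n-(d-1)t\}\cup\{u_i+xu_1:2\le i\le d,\ 1\le x\le t\},
\]
where $x$ runs over integers. A hyperplane that misses $u_1$ misses the whole first part, which has at least $t$ elements. A hyperplane that contains $u_1$ misses some $u_i$, and hence all $t$ vectors $u_i+xu_1$. So $A$ is $m$-general, and
\[
|\Sigma(A)|\le(n^2+1)(t+1)^{d-1}\ll(t/n)^{d-1}F.
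\]

Finally, suppose that $d\le4$. Then $j+(d-2)/j\ge d-1$ for all $j\ge1$, so $n^{j-1}V_j(n,m)\ge V_1(n,m)$. The minimum is thus attained at $j=1$, where Lemma~\ref{lem:construction} needs only $m\ge d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lo}]
Let $A$ be $m$-general of size $n$. We may assume that $\rho(A)\ge n^{-3d/2}$. Theorem~\ref{thm:ilo} with $\varepsilon=1/4$ gives a progression $Q$ of rank $r=O(1)$ that contains at least $3n/4>m$ elements of $A$. By Corollary~\ref{cor:volume}, with $j=r-d+1\ge1$,
\[
1/\rho(A)\gg n^{r/2}|Q|\gg n^{(d-1+j)/2}V_j(n,m).
\]
Lemma~\ref{lem:construction} gives the matching example. If $d\le3$, then $(j+1)/2+(d-2)/j\ge d-1$ for all $j\ge1$. So the minimum is attained at $j=1$, and $m\ge d-1$ suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
The upper bound is Lemma~\ref{lem:construction} with $j=1$. For the lower bound, let $A$ be $(d-1)$-general with $|\Sigma(A)|\le n^{2d-1}$, and take $Q$ and $j$ as in \eqref{eq:lower}. That inequality gives the exponent $2d-1\ge3d/2+1$ if $j=1$, and the exponent $3d/2+1$ if $j=2$.

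Suppose that $j\ge3$, and let $h=\lfloor d/2\rfloor$. Distinct $h$-element subsets of $A$ have distinct sums, since any $d$ elements are linearly independent. Hence $|hQ|\gg n^h$, and \eqref{eq:dilate} gives $|Q|\gg n^h$. It follows that $|\Sigma(A)|\gg n^{d+2+h}\ge n^{3d/2+1}$.
\end{proof}

\subsection{The constant in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For the upper bound we symmetrize an optimal polygon, as Simpson \cite{Sim90} did. Let $P$ be a convex lattice $2n$-gon of area $a(2n)$. Its counterclockwise edge vectors have $2n$ distinct directions. Let $c(\theta)$ count the directions in $[\theta,\theta+\pi)$. Then $c(\theta)+c(\theta+\pi)=2n$, and $c$ jumps by at most one at a time. So $c(\theta)=n$ for some $\theta$.

This splits the boundary of $P$ into two chains, each with $n$ pairwise non-parallel edges. The chord between their endpoints cuts $P$ into two parts. The zonotope of either chain's edge vectors is, up to translation, the corresponding part together with its reflection in the midpoint of the chord. So one of the two zonotopes has area at most $a(2n)$. Replacing its generators by primitive vectors only shrinks it, and leaves exactly $2n$ lattice points on its boundary. It contains all subset sums of the generators, so Pick's theorem gives
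\[
\sigma_2(n,1)\le a(2n)+n+1=(8\kappa+o(1))n^3.
\]

For the lower bound, fix $0<\varepsilon\le1/4$ and let $A$ attain $\sigma_2(n,1)$. Since $|\Sigma(A)|=O(n^3)$, Lemma~\ref{lem:filling} provides $Y$ and $\Gamma$. The elements of $Y$ are pairwise non-parallel, so $\caZ(Y)$ is a convex polygon with $2|Y|$ vertices, all in $\Gamma$. By Pick's theorem in the lattice $\Gamma$,
\[
|\caZ(Y)\cap\Gamma|\ge a(2|Y|)\ge\bigl(8\kappa(1-\varepsilon)^3-o(1)\bigr)n^3.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Embedding in a Progression}\label{sec:structure}

We now prove Lemma~\ref{lem:structure}. The analysis of the greedy process follows Conlon, Fox, and Pham \cite{CFP23}, in the streamlined form given by Jin and Mao \cite{JM26}. We do not need the chosen elements to lie in the final progression. A single run of linear length is therefore enough, and no logarithmic factor is lost.

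\begin{lemma}[cf.\ \cite{CFP23}]\label{lem:grow}
Let $S$ and $X$ be finite nonempty sets with $|kX|\ge2|S|$. Then $\partial_S(x)\ge|S|/(2k)$ for some $x\in X$.
\end{lemma}

\begin{proof}
The sum of $|(S+y)\cap S|$ over all vectors $y$ is $|S|^2$. So some $y\in kX$ has $|(S+y)\cap S|\le|S|/2$, that is, $\partial_S(y)\ge|S|/2$. Write $y$ as a sum of $k$ elements of $X$ and apply \eqref{eq:subadd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Run the greedy process on $A$ for $s=\lfloor\varepsilon n\rfloor$ steps. Let $X$ consist of $0$ and all unpicked elements. Put $M=|S_s|\le|\Sigma(A)|\le n^K$ and $t_h=|2^hX|$ for $h\ge0$. The sequence $t_h$ is nondecreasing and unbounded. Let $h^*$ be the least $h$ with $t_h\ge2M$.

\medskip\noindent\textbf{Counting steps by level.}
Define the \emph{level} of step $i$ to be the least $h$ with $t_h\ge2|S_{i-1}|$. Levels are nondecreasing in $i$ and at most $h^*$. Every nonzero element of $X$ is available in every step. So by Lemma~\ref{lem:grow}, a step of level $h$ satisfies
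\[
|S_i|\ge(1+2^{-h-1})\,|S_{i-1}|.
\]
Let $n_h$ be the number of steps of level $h$. All sizes $|S_i|$ lie in $[1,M]$, and a step of level $h\ge1$ starts with $t_{h-1}/2<|S_{i-1}|\le t_h/2$. Using $\log(1+x)\ge x$ for $0\le x\le1$, we obtain
\begin{equation}\label{eq:levels}
n_h\le1+2^{h+1}K\log n\quad(h\ge0),\qquad n_h\le1+2^{h+1}\log\frac{t_h}{t_{h-1}}\quad(h\ge1).
\end{equation}

\noindent\textbf{Bounded doubling at high levels.}
Suppose that $\sqrt n<2^h\le2^{h^*}$, and put $k=2^{h-1}$. For large $n$,
\[
|kX|=t_{h-1}<2M\le2n^K\le k^{2K+1}.
\]
By Theorem~\ref{thm:longrange}, $X$ lies in a progression $Q_h$ of rank $r_h=O_K(1)$ with
\begin{equation}\label{eq:Qh}
k^{r_h}|Q_h|\ll_Kt_{h-1}.
\end{equation}
Then \eqref{eq:dilate} gives $t_h\le(2k)^{r_h}|Q_h|\ll_Kt_{h-1}$. The second bound in \eqref{eq:levels} now shows that $n_h\ll_K2^h$.

\medskip\noindent\textbf{Conclusion.}
For $2^h\le\sqrt n$, use the first bound in \eqref{eq:levels}. Summing over all levels gives
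\[
s=\sum_{h\le h^*}n_h\ll_K\sqrt n\log n+2^{h^*}.
\]
Hence $2^{h^*}\gg_K\varepsilon n$ for large $n$. In particular, \eqref{eq:Qh} applies with $h=h^*$. The progression $Q=Q_{h^*}$, of rank $r=r_{h^*}$, contains the $n-s$ unpicked elements and satisfies
\[
n^r|Q|\ll_{K,\varepsilon}t_{h^*-1}<2M\le2|\Sigma(A)|.\qedhere
\]
\end{proof}

\section{Constructing the Extremal Sets}\label{sec:construction}

We prove Lemma~\ref{lem:construction} by choosing points over a prime field, lifting them to short integer vectors, and projecting to $\R^d$. The lifting step is the one used in \cite{BHPT01,BCV19,ST24}. Throughout, $d$, $j$, $r$, and $c$ are as in the lemma, and
\[
k=d-2,\qquad D=r-1=k+j.
\]

\subsection{A partition into evasive sets}

For $j\ge2$, the classes below are varieties of the type introduced by Dvir and Lovett \cite{DL12}. We include their argument because we need it for all right-hand sides at once.

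\begin{lemma}\label{lem:partition}
For every prime $p>D$, the space $\F_p^D$ can be partitioned into $p^k$ possibly empty classes, each of which meets every flat of dimension at most $k$ in at most $c$ points.
\end{lemma}

\begin{proof}
If $k=0$, a single class works. It suffices in general to consider flats of dimension exactly $k$.

If $j=1$, take the curves $\{(x,x^2+b_2,\dots,x^D+b_D):x\in\F_p\}$ for $b_2,\dots,b_D\in\F_p$. They partition $\F_p^D$. A flat of dimension $k=D-1$ is given by one affine equation, which restricts to a nonconstant polynomial of degree at most $D$ on each curve. So it meets each curve in at most $D=d-1$ points.

Now let $j\ge2$ and $k\ge1$. For $b\in\F_p^k$, let the class $U_b$ be the set of solutions of
\begin{equation}\label{eq:variety}
\sum_{\ell=1}^D\ell^{\,i-1}x_\ell^{\,\ell}=b_i\qquad(1\le i\le k).
\end{equation}
Consider a $k$-dimensional flat. By Gaussian elimination from the last coordinate, it has free coordinates $z_1=x_{\ell_1},\dots,z_k=x_{\ell_k}$ such that every other coordinate $x_\ell$ is an affine function of those $z_i$ with $\ell_i>\ell$. Give $z_i$ the weight $1/\ell_i$. For each non-free index $\ell$, the polynomial $x_\ell^{\,\ell}$ then has weighted degree less than $1$.

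The coefficients of $z_1^{\ell_1},\dots,z_k^{\ell_k}$ in \eqref{eq:variety} form a Vandermonde matrix, which is invertible since $p>D$. On the flat, the system is therefore equivalent to
\[
z_i^{\ell_i}=R_i(z_1,\dots,z_k)\qquad(1\le i\le k),
\]
where each $R_i$ has weighted degree less than $1$. Let $T$ be its set of solutions. Substituting $R_i$ for $z_i^{\ell_i}$ strictly lowers the weighted degree of a monomial. So every polynomial agrees on $T$ with one whose degree in each $z_i$ is below $\ell_i$. Every function $T\to\F_p$ is given by a polynomial, and comparing dimensions gives $|T|\le\prod_i\ell_i\le D^k=c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:construction}}

\noindent\textbf{Choosing the points.}
By Bertrand's postulate, there is a prime $p>D$ with
\[
p^D\ge n,\qquad\lfloor m/c\rfloor\,p^j\ge n,\qquad\text{and}\qquad p^D\ll_r\max\{n,(n/m)^{D/j}\}=V_j(n,m).
\]
Here we used $\lfloor m/c\rfloor\ge m/(2c)$. Let $q=\min\{\lfloor m/c\rfloor,p^k\}$. The $q$ largest classes in Lemma~\ref{lem:partition} together contain at least $qp^j\ge n$ points. Let $U$ consist of $n$ of these points. Every flat of dimension at most $d-2$ contains at most $qc\le m$ points of $U$.

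\medskip\noindent\textbf{Lifting.}
Put $N=p^{D/r}$, so that $1\le N<p$. For $u\in U$, the vectors of $\Z^r$ that reduce modulo $p$ to a multiple of $(1,u)$ form a lattice of determinant $p^D=N^r$. By Minkowski's theorem, it contains a nonzero vector $x_u\in[-N,N]^r$. Since $N<p$, this vector reduces to a nonzero multiple of $(1,u)$. In particular, the set $X=\{x_u:u\in U\}$ has $n$ elements.

Suppose that some of the vectors $x_u$ span a real subspace of dimension at most $d-1$. All their $d\times d$ minors vanish, so the corresponding vectors $(1,u)$ have rank at most $d-1$ over $\F_p$. The points $u$ then lie in a flat of dimension at most $d-2$. Thus every subset of $X$ of rank at most $d-1$ has at most $m$ elements.

\medskip\noindent\textbf{Projecting.}
Choose a linear map $\phi\colon\R^r\to\R^d$ that is injective on $X$ and sends every linearly independent $d$-tuple of $X$ to a basis. These conditions only exclude the zero sets of finitely many nonzero polynomials in the entries of $\phi$. Let $A=\phi(X)$. If a subset of $X$ is mapped into a hyperplane, then it has rank at most $d-1$. So $A$ is $m$-general.

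\medskip\noindent\textbf{Counting.}
All subset sums of $X$ lie in $[-nN,nN]^r$. Therefore
\[
|\Sigma(A)|\le|\Sigma(X)|\le(2nN+1)^r\ll_rn^rV_j(n,m).
\]
Each coordinate of a random subset sum of $X$ has variance at most $nN^2/4$. By Chebyshev's inequality, with probability at least $3/4$ all coordinates are within $N\sqrt{rn}$ of their means. Hence $\rho(A)\ge\rho(X)\gg_r(N\sqrt n)^{-r}$, which is the second claim.\qed

\section{Filling the Zonotope}\label{sec:filling}

It remains to prove Lemma~\ref{lem:filling}. Rounding a lattice point of a zonotope to a subset sum, and correcting the error with reserved elements, is a technique from \cite{PZ25,CHMZ26,JM26}. There the sums of the reserved elements contain a full box. For counting, an almost invariant set is enough.

We use the Steinitz lemma in the form due to Grinberg and Sevast'yanov \cite{GS80}: for any norm on $\R^d$, vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $d$.

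\begin{lemma}\label{lem:word}
Let $B\subseteq\R^d$ be an origin-symmetric box with positive integer half-widths. Let $Y\subseteq B\cap\Z^d$ be nonempty, and let $\Gamma$ be the group it generates. Then every $e\in dB\cap\Gamma$ is a sum of $O_d(|B\cap\Z^d|/|Y|)$ elements of $Y\cup(-Y)$.
\end{lemma}

\begin{proof}
Take a shortest expression $e=y_1+\dots+y_L$ with $y_i\in Y\cup(-Y)$. Apply the Steinitz lemma to $y_1,\dots,y_L,-e$, in the norm with unit ball $dB$. Then shift the order cyclically to put $-e$ last. Each new partial sum is a difference of two old ones. So, after relabeling, all $p_i=y_1+\dots+y_i$ lie in $2d^2B$.

The sets $p_{3i}+Y$, for $0\le i\le L/3$, are pairwise disjoint. Indeed, if two of them met, a block of at least three terms would equal $y-y'$ with $y,y'\in Y$, and the expression could be shortened. All these sets lie in $(2d^2+1)B\cap\Z^d$. Hence $(L/3)|Y|\le(2d^2+1)^d|B\cap\Z^d|$.
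\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filling}]
Constants in this proof may depend on $d$, $C$, and $\varepsilon$.

\medskip\noindent\textbf{Finding the lattice.}
Lemma~\ref{lem:structure}, with $K=d+2$ and $\varepsilon/2$ in place of $\varepsilon$, gives a set $X\subseteq A$ with $|X|\ge(1-\varepsilon/2)n$ inside a progression $Q=\phi(B\cap\Z^r)$ with $n^r|Q|\ll n^{d+1}$. Since $|X|>n/2$, the set $X$ spans $\R^d$, and so $r\ge d$. Since $|Q|\ge n/2$, we must have $r=d$ and $|Q|\ll n$ for large $n$. Thus $\phi$ is invertible. After a linear change of coordinates,
\[
X\subseteq B\cap\Z^d\qquad\text{and}\qquad|B\cap\Z^d|\ll n.
\]

\noindent\textbf{An almost invariant set.}
Run the greedy process on $X$ for $s=\lfloor\varepsilon n/2\rfloor$ steps. The ratios $|S_i|/|S_{i-1}|$ have product at most $Cn^{d+1}$. So some step $i$ has ratio at most $1+\delta$, where $\delta=O(\log n/n)$. Put
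\[
S=S_{i-1}\qquad\text{and}\qquad Y=X\setminus\{g_1,\dots,g_{i-1}\}.
\]
Then $|Y|\ge(1-\varepsilon)n>n/2$, so $Y$ generates a full-rank lattice $\Gamma\subseteq\Z^d$. Also $\Sigma(Y)+S\subseteq\Sigma(A)$. By the greedy rule, $\partial_S(y)\le\delta|S|$ for all $y\in Y$. Lemma~\ref{lem:word} and \eqref{eq:subadd} extend this to
\begin{equation}\label{eq:invariant}
\partial_S(e)\ll\delta|S|\qquad\text{for all }e\in dB\cap\Gamma.
\end{equation}

\noindent\textbf{Rounding.}
Let $z\in\caZ(Y)\cap\Gamma$. The polytope $\{\lambda\in[0,1]^Y:\sum_y\lambda_yy=z\}$ is nonempty, and each of its vertices has at most $d$ fractional coordinates. Rounding a vertex down gives
\[
z=v_z+e_z\qquad\text{with}\qquad v_z\in\Sigma(Y),\quad e_z\in dB\cap\Gamma.
\]
Choose $x\in S$ uniformly at random. By \eqref{eq:invariant}, $x+e_z\in S$ with probability $1-O(\delta)$. In that case,
\[
z+x=v_z+(x+e_z)\in\Sigma(Y)+S\subseteq\Sigma(A).
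\]
By averaging, one fixed $x$ has this property for a $1-O(\delta)$ fraction of all $z\in\caZ(Y)\cap\Gamma$. The sums $z+x$ are distinct, which proves the lemma.
\end{proof}

\end{document}
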